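\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Quantum spin systems on Ramanujan graphs:\\
Noncommutative sums of squares and the Kesten--Stigum threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the noncommutative sum-of-squares (NPA) hierarchy for quantum spin systems on $d$-regular Ramanujan graphs of large girth. Belief propagation describes such a system by a tensor network state on the infinite tree, and we determine when the hierarchy can rule this description out. For a finitely correlated state whose correlations decay at rate $\lambda<1$, some fixed level rules out its local marginals if and only if $(d-1)\lambda^2>1$. At and below this Kesten--Stigum threshold, we construct pseudo-states of every fixed level with the prescribed, possibly entangled, marginals. As a result, no fixed level certifies a ground energy above the belief propagation value in this regime, on Ramanujan graphs or on random regular graphs. We deduce unconditional integrality gaps, independent of the level, for a Rokhsar--Kivelson Hamiltonian and for Quantum Max-Cut.
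\end{abstract}

\section{Introduction}

The noncommutative sum-of-squares hierarchy \cite{NPA,DLTW,PNA} is a standard way to certify lower bounds on the ground energy of a local Hamiltonian. It optimizes over linear functionals that are only required to be positive on squares of few-body operators. It is used numerically in many-body physics \cite{BH,Wang}, and it underlies many approximation algorithms for Quantum Max-Cut \cite{GP,PT}. Convergence rates for qubit Hamiltonians were recently obtained in \cite{KLM,ABRB}.

Less is known about its limitations. Integrality gaps at the first level for Quantum Max-Cut were studied in \cite{HNPTW}, and other separations appear in \cite{Hastings}. The lower bounds known to us that give an extensive error at every fixed level are imported from classical constraint satisfaction \cite{Grigoriev,Schoenebeck}: one takes a diagonal Hamiltonian and a classical pseudo-distribution, as in \cite{Kocurek}. This does not tell us which \emph{entangled} local marginals the hierarchy accepts.

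Locally tree-like graphs are a natural setting for this question. There, belief propagation for tensor networks \cite{AA,MSTA} proposes local marginals, namely those of a finitely correlated state on the infinite tree \cite{FNW,FNWtree}. These marginals are locally consistent, but they need not come from any state on the finite graph. In the commutative setting, Banks, Mohanty and Raghavendra \cite{BMR} asked when a semidefinite program can refute prescribed local statistics, and found the Kesten--Stigum threshold \cite{KS} for programs of degree two in the labels. Related results are in \cite{BKM,BBKMW}, and higher-degree lower bounds for independent sets in sparse random graphs are in \cite{KPX}.

In this paper we answer the quantum question, at all fixed levels, for every invariant finitely correlated state with decaying correlations. The answer depends on a single eigenvalue of the transfer matrix. The result is deterministic, and it uses only the girth and the spectral gap of the graph.

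\subsection{Definitions and notations for the hierarchy}

Fix integers $d\ge3$ and $q\ge2$, and place a copy of $M_q(\mathbb C)$ at each site of a set $V$. Let $\cA(V)$ be the algebra of finitely supported operators, and let $\cA_k(V)$ be the span of the operators supported on at most $k$ sites. These sites may be arbitrarily far apart.

\begin{definition}[Pseudo-state]
A \emph{level-$D$ pseudo-state} on $V$ is a linear functional $\varphi$ on $\cA_{2D}(V)$ such that $\varphi(1)=1$ and $\varphi(p^*p)\ge0$ for all $p\in\cA_D(V)$.
\end{definition}

The restriction of $\varphi$ to any $D$ sites is a true state. Let $h$ be a Hermitian operator on a vertex and its $d$ neighbors, symmetric in the neighbors. On a $d$-regular graph $G$ with $n$ vertices, set
\[
H_G=\sum_v h_v,\qquad e(G)=\frac{\lambda_{\min}(H_G)}n,\qquad e_D(G)=\min_\varphi\frac{\varphi(H_G)}n,
\]
where the minimum is over level-$D$ pseudo-states. Whenever it is defined, $e_D(G)$ is nondecreasing in $D$ and at most $e(G)$.

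Let $\T$ be the $d$-regular tree. The \emph{hull} of a finite set $S\subset\T$ is the smallest subtree containing $S$, and $\ell(S)$ is its number of edges. A state $\omega$ on $\cA(\T)$ is \emph{invariant} if all automorphisms of $\T$ preserve it. Two embeddings of a finite tree in $\T$ differ by an automorphism, so $\omega$ defines a state on every subtree of $G$.

\begin{definition}[Reproducing a state]
A level-$D$ pseudo-state $\varphi$ on $G$ \emph{$(R,\eps)$-reproduces} $\omega$ if $|\varphi(a)-\omega(a)|\le\eps\|a\|$ for every subtree $U$ of $G$ with at most $R$ edges and every $a\in\cA_{2D}(U)$.
\end{definition}

\subsection{Non-backtracking operator and Ramanujan graphs}

A \emph{$(g,\eta)$-graph} is a finite $d$-regular graph of girth greater than $g$ whose adjacency eigenvalues, apart from one copy of $d$, have modulus at most $2\sqrt{d-1}+\eta$. We always take $0<\eta<d-2\sqrt{d-1}$. Examples include the non-bipartite Ramanujan graphs of \cite{LPS}. Since $n>g$, taking $g$ large also makes $n$ large.

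The non-backtracking operator $B$ is indexed by oriented edges. We have $B(e,e')=1$ if $e'$ starts at the head of $e$ and is not the reversal $\bar e$, and $B(e,e')=0$ otherwise. Let $\rho$ be the larger root of $z^2-(2\sqrt{d-1}+\eta)z+d-1$, so that $\rho\downarrow\sqrt{d-1}$ as $\eta\to0$. The following is a known refinement of the Ihara--Bass formula \cite{Bass,LP}; its proof is recalled in Appendix~\ref{app:misc}.

\begin{lemma}\label{lem:nb}
On a $(g,\eta)$-graph, $B$ preserves $\mathbf 1^\perp$, and $\|B^s|_{\mathbf 1^\perp}\|\le d(s+1)\rho^s$ for all $s\ge0$.
\end{lemma}

\begin{definition}[Refutation]
An invariant state $\omega$ is \emph{accepted at level $D$} if for all $R$ and $\eps>0$ there are $g,\eta$ such that every $(g,\eta)$-graph carries a level-$D$ pseudo-state that $(R,\eps)$-reproduces $\omega$. It is \emph{refuted at level $D$} if there are $R,\eps,g,\eta$ such that no $(g,\eta)$-graph carries one.
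\end{definition}

\subsection{Finitely correlated states on the tree}

For an oriented edge $e$ of $\T$, let $\cA_e$ be the algebra of the component of $\T\setminus e$ that contains the tail of $e$.

\begin{definition}[Finitely correlated state]
An invariant state $\omega$ is \emph{finitely correlated} if the bilinear form $(a,b)\mapsto\omega(ab)$ on $\cA_e\times\cA_{\bar e}$ has finite rank.
\end{definition}

This is the tree version of the definition in \cite{FNW}. It covers all invariant tensor network states of finite bond dimension, pure or mixed, whose boundary condition is a fixed point of belief propagation.

The \emph{bond space} $W$ is the quotient of $\cA_e$ by the kernel of this form, and $[a]$ denotes the class of $a$. A root-fixing automorphism of one half-tree extends by the identity on the other half, so it acts trivially on $W$. Hence the spaces attached to different oriented edges are canonically identified, and $\omega$ induces a nondegenerate symmetric bilinear form $(\cdot,\cdot)$ on $W$. Put $\iota=[1]$ and $W_0=\iota^\perp$. Since $(\iota,\iota)=1$, we have $W=\mathbb C\iota\oplus W_0$.

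If $B(e,e')=1$, the inclusion $\cA_e\subset\cA_{e'}$ induces the \emph{transfer matrix} $\Lambda:W\to W$. For a non-backtracking walk $e_0,\dots,e_s$,
\begin{equation}\label{eq:transfer}
\omega(ab)=(\Lambda^s[a],[b]),\qquad a\in\cA_{e_0},\quad b\in\cA_{\bar e_s}.
\end{equation}
The matrix $\Lambda$ is symmetric for the form and fixes $\iota$, so it preserves $W_0$. We write $\lambda(\omega)$ for its spectral radius on $W_0$. By \eqref{eq:transfer}, this is the exponential rate at which covariances of local observables decay.

\section{Main results}

\subsection{Pseudo-states from decay of correlations}

Our first result does not need finite bond dimension. Let $\kappa_\omega$ denote the joint cumulant, whose definition is recalled in Section~\ref{sec:prelim}.

\begin{assumption}[Tree decay]\label{ass:decay}
There are $0<\theta<(d-1)^{-1/2}$ and constants $C_k$ such that, for all operators $a_1,\dots,a_k$ of norm at most one at distinct sites $v_1,\dots,v_k$,
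\[
|\kappa_\omega(a_1,\dots,a_k)|\le C_k\,\theta^{\ell(\{v_1,\dots,v_k\})}.
\]
\end{assumption}

\begin{theorem}[Construction of pseudo-states]\label{thm:main}
An invariant state satisfying Assumption~\ref{ass:decay} is accepted at every level.
\end{theorem}

The correlations need not be summable, since $\theta$ may exceed $1/(d-1)$.

\subsection{The threshold for finitely correlated states}

\begin{theorem}[Kesten--Stigum threshold]\label{thm:threshold}
Let $\omega$ be finitely correlated.
\begin{enumerate}
\item If $(d-1)\lambda(\omega)^2\le1$, then $\omega$ is accepted at every level.
\item If $\Lambda$ has an eigenvalue $z\ne1$ with $(d-1)|z|^2>1$, then $\omega$ is refuted at some level.
\end{enumerate}
In particular, exactly one of these cases occurs when $\lambda(\omega)<1$.
\end{theorem}

The eigenvalue $1$ has to be excluded in the second part, because mixtures of accepted states are accepted.

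\begin{example}[AKLT state]
The rotation-invariant valence bond state of spin $d/2$ on $\T$ has $\lambda=1/3$ \cite{AKLT,FNWtree}. It is therefore accepted at every level for $d\le10$, and refuted at some level for $d\ge11$.
\end{example}

\subsection{Ground energies and integrality gaps}

\begin{theorem}[Energy bound]\label{thm:energy}
Let $\omega$ be as in Theorem~\ref{thm:main} or Theorem~\ref{thm:threshold}(1), and fix $h$, $D$ and $\eps>0$. Then
\[
e_D(G)\le\omega(h)+\eps
\]
for every $(g,\eta)$-graph with $g$ large and $\eta$ small enough. The same bound holds with probability $1-o(1)$ for a uniformly random $d$-regular graph.
\end{theorem}

We give two applications. For the first, identify the basis of $\mathbb C^q$ with $q$ colors. Let $\Psi_v$ be the projection that, controlled on the colors of the neighbors of $v$, projects $v$ onto the uniform superposition of the colors they do not use. It is zero if they use all colors. The choice $h_v=1-\Psi_v$ defines the \emph{coloring Hamiltonian}, a noncommuting model of Rokhsar--Kivelson type \cite{RK}. For the second, recall that Quantum Max-Cut asks for the largest eigenvalue of $\frac14\sum_{ij}(1-X_iX_j-Y_iY_j-Z_iZ_j)$, where the sum is over the edges of a graph.

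\begin{theorem}[Integrality gaps]\label{thm:gaps}
\leavevmode
\begin{enumerate}
\item Let $2q\ln q<d\le(q-1)^2+1$. There is $\gamma>0$ such that, for every fixed $D>d$, the coloring Hamiltonian on a random $d$-regular graph satisfies $e(G)\ge\gamma$ and $e_D(G)=o(1)$ with probability $1-o(1)$.
\item There are absolute constants $\Delta$ and $\alpha<1$ such that, for every $D$, there are arbitrarily large unweighted $\Delta$-regular graphs whose Quantum Max-Cut value is at most $\alpha$ times its level-$D$ relaxation.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:energy} and~\ref{thm:gaps} are proved in Appendix~\ref{app:gaps}.

\subsection{Discussion}

\paragraph{Quantum Max-Cut} A gap independent of the level is consistent with Piddock's theorem that the problem is NP-hard to approximate \cite{Piddock}. Theorem~\ref{thm:gaps}(2) makes no complexity assumption, and its instances are blow-ups of random regular graphs. Our proof does not give a numerical value of $\alpha$.

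\paragraph{Growing levels} All our statements concern a fixed level. The girth we require grows quickly with $D$, and the method does not reach levels polynomial in $n$.

\paragraph{General invariant states} For finitely correlated states, the decay of covariances controls all higher cumulants. For other states we have to assume this control. We do not know whether a condition on covariances alone suffices in general.

\subsection{Proof overview and technical novelties}

We copy the short-range cumulants of $\omega$ from the tree to the graph. This gives a linear functional with the right marginals, and the problem is its positivity. Classical pseudomoments built from tree diagrams appear in \cite{Kunisky}. Here we write the moment matrix in the basis of Wick products, using the diagram formula for Appell polynomials \cite{GS} and the Mayer expansion \cite{FV}. Both remain valid for ordered products of noncommuting operators (Section~\ref{sec:prelim}).

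The copied functional is in general not positive. For instance, the variance of $\sum_v a_v$ is a partial sum of a possibly divergent series, and it may be negative. Proposition~\ref{prop:main}, stated in Section~\ref{sec:structure}, says that averages over the whole graph are the only obstruction. In Section~\ref{sec:proofs} we remove this obstruction by a Gaussian perturbation of the cumulants of size $n^{-1/2}$. The negative terms become derivatives of a polynomial of bounded degree, and these are small when the variance is large.

The proof of Proposition~\ref{prop:main} has three steps. Section~\ref{sec:tree} shows that the moment matrix on the tree is strictly positive, even after truncation. Section~\ref{sec:cluster} transfers this to a single cluster of sites in $G$. It combines Lemma~\ref{lem:nb} with an inequality of Haagerup type and the power trick of \cite{Haagerup,CHH}. Section~\ref{sec:many} reduces several clusters to a tensor power of one, in the spirit of the cluster decomposition of many-body Schr\"odinger operators \cite{RS}.

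\section{Preliminaries}\label{sec:prelim}

Functions on the subsets of a finite set $I$ form a commutative algebra under $(f*f')(J)=\sum_{J'\subset J}f(J')f'(J\setminus J')$. If $\kappa(\emptyset)=0$, the exponential in this algebra is
\[
\exp(\kappa)(J)=\sum_{\pi}\prod_{J'\in\pi}\kappa(J'),
\]
where $\pi$ runs over the partitions of $J$. Every $m$ with $m(\emptyset)=1$ is the exponential of a unique such $\kappa$.

Let $\varphi$ be a linear functional with $\varphi(1)=1$, and let $(a_i)_{i\in I}$ be an ordered sequence of one-site operators, with repeated sites allowed. Write $a_J$ for the product over $J$ in increasing order. The \emph{cumulants} and the \emph{Wick product} are defined by
\[
\varphi(a_J)=\exp(\kappa)(J),\qquad \wick{a_I}=\sum_{J\subset I}\exp(-\kappa)(I\setminus J)\,a_J .
\]
Cumulants are multilinear, and those of order at least two vanish if one argument is scalar.

\begin{lemma}[Diagram formula]\label{lem:diagram}
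Let $I=I_1\sqcup I_2$, where $I_1$ precedes $I_2$. Then $\varphi(\wick{a_{I_1}}\,\wick{a_{I_2}})=\sum_\pi\prod_{J\in\pi}\kappa(J)$, where the sum is over the partitions of $I$ all of whose blocks meet both $I_1$ and $I_2$.
\end{lemma}
\begin{proof}
Let $\kappa_i(J)=\kappa(J)\mathbf 1\{J\subset I_i\}$. The left side is $(\exp(-\kappa_1)*\exp(-\kappa_2)*\exp\kappa)(I)$, which equals $\exp(\kappa-\kappa_1-\kappa_2)(I)$.
\end{proof}

\begin{lemma}[Mayer expansion]\label{lem:mayer}
Assign a weight $w(J)$ and a set $S(J)$ to each nonempty $J\subset I$. Suppose that, for every $I'\subset I$, the number $\exp(\kappa)(I')$ is the sum of $\prod_{J\in\pi}w(J)$ over the partitions $\pi$ of $I'$ whose sets $S(J)$ are pairwise disjoint. Then
\begin{equation}\label{eq:mayer}
\kappa(I)=\sum_{\pi}u(\pi)\prod_{J\in\pi}w(J),
\end{equation}
where $\pi$ runs over the partitions of $I$. The coefficient $u(\pi)$ depends only on the intersection graph of $(S(J))_{J\in\pi}$, vanishes unless this graph is connected, and satisfies $|u(\pi)|\le2^{|I|^2}$.
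\end{lemma}
\begin{proof}
Expand the product of $1-\mathbf 1\{S(J)\cap S(J')\neq\emptyset\}$ over pairs of blocks as a signed sum over spanning subgraphs of the intersection graph, and group the blocks by connected component. This writes $\exp\kappa$ as the exponential of the right side of \eqref{eq:mayer}, where $u(\pi)$ is the signed count of connected spanning subgraphs.
\end{proof}

Fix a Hermitian basis $1,P_1,\dots,P_{q^2-1}$ of $M_q(\mathbb C)$ that is orthonormal for the normalized trace $\tr$. A \emph{configuration} $x$ is a finite set of sites, each labeled by an element of $\{1,\dots,q^2-1\}$. The corresponding products $P_x$ form a basis of the local algebra. Let $\cX(G)$ be the set of configurations with at most $D$ sites, including the empty one. We use the same notation for $\T$.

A real function $c$ on the nonempty configurations with at most $2D$ sites defines a functional and a Hermitian \emph{moment matrix}:
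\[
\varphi_c(P_x)=\exp(c)(x),\qquad M_c(x,y)=\varphi_c(\wick{P_x}_c\,\wick{P_y}_c)\quad(x,y\in\cX).
\]
The subscript indicates that Wick products are taken with respect to $\varphi_c$. Since $\wick{P_x}_c$ equals $P_x$ plus terms with fewer sites, the Wick products form a basis of $\cA_D$, and
\begin{equation}\label{eq:form}
\varphi_c(p^*p)=\langle f,M_cf\rangle\qquad\text{for}\quad p=\sum_xf(x)\wick{P_x}_c .
\end{equation}

Consider a sequence of at most $2D$ basis operators, at sites $v_i$ that may coincide. Multiplying first the operators at each site shows that their cumulants under $\varphi_c$ satisfy Lemma~\ref{lem:mayer} with
\begin{equation}\label{eq:weights}
S(J)=\{v_i:i\in J\},\qquad w(J)=\kappa_{\varphi_c}\Big(\prod_{i\in J,\ v_i=v}a_i\ :\ v\in S(J)\Big).
\end{equation}
The weight $w(J)$ is an affine function of the values of $c$ on configurations with site set $S(J)$, with coefficients bounded in terms of $q$ and $D$. It is linear in these values when $|S(J)|\ge2$. Together with Lemma~\ref{lem:diagram}, this proves the following.

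\begin{lemma}[Locality]\label{lem:local}
The entry $M_c(x,y)$ is a polynomial of degree at most $2D$, with bounded coefficients, in the values of $c$ on configurations supported on the sites of $x$ and $y$. If $c$ vanishes on configurations of diameter greater than $L$, then only blocks of diameter at most $2DL$ contribute to the diagram formula for $M_c$. In that case the number of nonzero entries in each row and column of $M_c$ is bounded in terms of $d,q,D,L$.
\end{lemma}

\section{Structure of the moment matrix}\label{sec:structure}

Fix $D$, a state $\omega$ satisfying Assumption~\ref{ass:decay}, and $\delta\in(0,1)$. Let $\omega_\delta$ be obtained from $\omega$ by replacing each site, independently with probability $\delta$, by the maximally mixed state. Its cumulants at distinct sites are those of $\omega$ evaluated at the operators $(1-\delta)a_i+\delta\tr(a_i)$, so it also satisfies Assumption~\ref{ass:decay}. Write $\omega_\delta=\varphi_{c_\infty}$ on $\cA_{2D}(\T)$, and set
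\[
c_\T(x)=c_\infty(x)\,\mathbf 1\{\diam x\le L\},\qquad L'=2DL .
\]

Fix a covering map $\T\to G$. If the girth exceeds $3r$, a configuration in $G$ of diameter at most $r$ has an isometric lift to $\T$, unique up to deck transformations. Its \emph{shape} is the orbit of this lift under the automorphisms of $\T$. Define $c_G(x)$ to be the value of $c_\T$ on the shape of $x$ if $\diam x\le L$, and zero otherwise. We write $M_\infty,M_\T,M_G$ for the moment matrices of $c_\infty,c_\T,c_G$. By Lemma~\ref{lem:local} and the Schur test, there is $\Gamma\ge1$, independent of $G$, such that $\|M_\T\|,\|M_G\|\le\Gamma$.

A \emph{cluster} is a nonempty element of $\cX$ of diameter at most $r$. Let $\cC_r$ be the set of clusters and $\Sigma_r$ the finite set of their shapes. For $\tau\in\Sigma_r$, let $\nu_\tau$ be the indicator of the clusters of shape $\tau$ in $G$, normalized in $\ell^2$. Every vertex lies in a cluster of each shape, so
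\begin{equation}\label{eq:nu}
\|\nu_\tau\|_\infty\le\sqrt{D/n}.
\end{equation}
Define an operator on $\ell^2(\cX(G))$ by
\[
(A_\tau f)(y)=\sum_x\nu_\tau(x)f(x\cup y),
\]
where $x$ runs over the configurations with sites disjoint from those of $y$ and with $|x|+|y|\le D$. The vectors $\nu_\tau$ are orthonormal, so Bessel's inequality gives, for every $r$,
\begin{equation}\label{eq:bessel}
\sum_{\tau\in\Sigma_r}\|A_\tau f\|^2\le2^D\|f\|^2.
\end{equation}

\begin{proposition}\label{prop:main}
For every sufficiently large $L$, there are $b_0,C_0>0$ and $r,g,\eta$ such that, on every $(g,\eta)$-graph and for all $f\in\ell^2(\cX(G))$,
\[
\langle f,M_Gf\rangle\ge b_0\|f\|^2-C_0\sum_{\tau\in\Sigma_r}\|A_\tau f\|^2 .
\]
\end{proposition}

We first deduce the main theorems, and then prove the proposition in Sections~\ref{sec:tree}--\ref{sec:many}.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:threshold}}\label{sec:proofs}

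\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $R$ and $\eps\in(0,1)$, take $\delta=\eps/(4R+4)$, and take $L\ge R$ large enough for Proposition~\ref{prop:main}. Constants below may depend on these choices, but not on $G$. For $\xi\in\mathbb R^{\Sigma_r}$, let
\[
c_\xi=c_G+\sum_{\tau\in\Sigma_r}\xi_\tau\nu_\tau .
\]
Choose the $\xi_\tau$ to be independent centered Gaussians of variance $\sigma^2=2DC_0/b_0$. Our pseudo-state is $\varphi=\E\,\varphi_{c_\xi}$.

\paragraph{Positivity} Let $p=\sum_xf(x)\wick{P_x}_{c_G}$ be an element of $\cA_D$. The identity $\exp(-c_G)=\exp(c_\xi-c_G)*\exp(-c_\xi)$ gives
\[
p=\sum_yF_\xi(y)\wick{P_y}_{c_\xi},\qquad F_\xi(y)=\sum_x\exp\Big(\sum_\tau\xi_\tau\nu_\tau\Big)(x)\,f(x\cup y).
\]
Thus $F_\xi$ is a polynomial in $\xi$ of degree at most $D$, and
\[
\partial F_\xi/\partial\xi_\tau=A_\tau F_\xi .
\]
Expanding each coordinate of $F_\xi$ in Hermite polynomials, we obtain
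\begin{equation}\label{eq:hermite}
\E\sum_\tau\|A_\tau F_\xi\|^2\le D\sigma^{-2}\,\E\|F_\xi\|^2 .
\end{equation}
Both $c_\xi$ and $c_G$ vanish on configurations of diameter greater than $\max(L,r)$. By Lemma~\ref{lem:local}, \eqref{eq:nu} and the Schur test,
\[
\|M_{c_\xi}-M_G\|\le Cn^{-1/2}(1+|\xi|)^{2D}.
\]
All norms on the scalar polynomials of degree at most $D$ in $\xi$ are equivalent. Applying this to each coordinate gives $\E[(1+|\xi|)^{2D}\|F_\xi\|^2]\le C'\,\E\|F_\xi\|^2$. By \eqref{eq:form}, Proposition~\ref{prop:main} and \eqref{eq:hermite},
\[
\varphi(p^*p)=\E\langle F_\xi,M_{c_\xi}F_\xi\rangle\ge\Big(\frac{b_0}2-\frac{CC'}{\sqrt n}\Big)\E\|F_\xi\|^2 .
\]
This is nonnegative when $g$ is large.

\paragraph{Marginals} Let $U$ be a subtree with at most $R$ edges. Since $L\ge R$, the functionals $\varphi_{c_G}$ and $\omega_\delta$ agree on $\cA_{2D}(U)$. On this space, $\omega_\delta-\omega$ has norm at most $2\delta(R+1)=\eps/2$, and $\varphi-\varphi_{c_G}$ has norm $O(n^{-1/2})$ by \eqref{eq:nu}. Hence $\varphi$ $(R,\eps)$-reproduces $\omega$ when $g$ is large.
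\end{proof}

For $t\in(0,1)$, define an invariant state $\omega^{(t)}$ as follows. Delete each edge of $\T$ independently with probability $t$, take the product of the restrictions of $\omega$ to the components, and average over the deletions. The next lemma is proved in Appendix~\ref{app:misc}.

\begin{lemma}\label{lem:fcs}
If $\omega$ is finitely correlated and $(d-1)\lambda(\omega)^2\le1$, then $\omega^{(t)}$ satisfies Assumption~\ref{ass:decay}.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
On a subtree with $R$ edges, $\omega^{(t)}-\omega$ has norm at most $2tR$. The first part therefore follows from Lemma~\ref{lem:fcs} and Theorem~\ref{thm:main}.

For the second part, choose operators $a_1,\dots,a_k\in\cA_e$ of norm at most one whose classes form a basis of $W$. After averaging, we may assume that they are invariant under the root-fixing automorphisms of the half-tree. They are supported in a ball of the half-tree around its root, and we let $D$ be the number of sites in this ball. When the girth is large, they define operators $a_{i,e}$ for all oriented edges $e$ of $G$.

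Suppose that a level-$D$ pseudo-state $\varphi$ $(R,\eps)$-reproduces $\omega$. The matrix
\[
N_s=\Big(\frac B{d-1}\Big)^s-\Big(\frac B{d-1}\Big)^{s+1}
\]
vanishes on constants, so Lemma~\ref{lem:nb} gives $\|N_s\|\le C(s+1)(\rho/(d-1))^s$. For the semi-inner product $\varphi(p^*p')$ on $\cA_D$, the operators $a_{i,e}$ and their adjoints have norm at most one. Consequently,
\[
\Big|\frac1{nd}\sum_{e,e'}N_s(e,e')\,\varphi(a_{i,e}\,a_{j,\bar e'})\Big|\le\|N_s\| .
\]
If $R$ and $g$ are large in terms of $s$, then by \eqref{eq:transfer} the expression inside the absolute value is within $2\eps$ of $(\Lambda^s(1-\Lambda)[a_i],[a_j])$. The form on $W$ is nondegenerate, so
\[
|z|^s|1-z|\le C'\big((s+1)(\rho/(d-1))^s+\eps\big),
\]
where $C'$ depends only on $\omega$. Choose $\eta$ with $\rho/(d-1)<|z|$, then $s$ large, and then $\eps$ small. This gives a contradiction.
\end{proof}

\section{Operator norm bounds on the tree}\label{sec:tree}

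\begin{lemma}\label{lem:kernel}
Let $0<\theta<(d-1)^{-1/2}$ and $j,k\ge1$. The kernel $\theta^{\ell(\{u_1,\dots,u_j,v_1,\dots,v_k\})}$ defines a bounded operator from $\ell^2(\T^k)$ to $\ell^2(\T^j)$.
\end{lemma}
\begin{proof}
We use induction on $j+k$, for all $\theta$ at once. For $j=k=1$, choose a height function $\beta$ on $\T$ such that each vertex has one neighbor of height one less and $d-1$ neighbors of height one more. Splitting the vertices at distance $s$ from $u$ according to the number of downward steps gives
\[
\sum_{v:\,\dist(u,v)=s}(d-1)^{(\beta(u)-\beta(v))/2}\le(s+1)(d-1)^{s/2}.
\]
The Schur test bounds the norm by $\sum_s(s+1)(\theta\sqrt{d-1})^s<\infty$.

Otherwise we may assume $j\ge2$ by symmetry. Let $S$ be the hull of all the points except $u_j$. The kernel equals $\theta^{\ell(S)}\theta^{\dist(u_j,S)}$, and
\[
\sum_{u}\theta^{2\dist(u,S)}\le C(\ell(S)+1)
\]
because $(d-1)\theta^2<1$. Fix $\theta'\in(\theta,(d-1)^{-1/2})$. For $f\in\ell^2(\T^j)$, the Cauchy--Schwarz inequality gives
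\[
\sum_{u_j}|f(u_1,\dots,u_j)|\,\theta^{\ell(S)+\dist(u_j,S)}\le C'(\theta')^{\ell(S)}\,\|f(u_1,\dots,u_{j-1},\cdot)\|_2 .
\]
The induction hypothesis for $\theta'$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:tree}
There is $b\in(0,1/2)$ such that $M_\T\succeq2b$ for all sufficiently large $L$.
\end{lemma}
\begin{proof}
If finitely many subsets of $\T$ have a connected intersection graph, then the union of their hulls is connected. Hence $\ell$ of their union is at most the sum of their values of $\ell$. By \eqref{eq:mayer}, \eqref{eq:weights} and Assumption~\ref{ass:decay}, a cumulant of at most $2D$ basis operators with site set $S$ has modulus at most $C\theta^{\ell(S)}$. This holds for both $c_\infty$ and $c_\T$, with $C$ independent of $L$, and the two cumulants agree when $\ell(S)\le L$.

Fix $\theta'\in(\theta,(d-1)^{-1/2})$, and let
\[
N(x,y)=\sum_\pi\prod_{J\in\pi}(\theta')^{\ell(S(J))},
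\]
where the sum is over the partitions in Lemma~\ref{lem:diagram}. That lemma gives the entrywise bounds $|M_\infty|\le C'N$ and $|M_\infty-M_\T|\le C'(\theta/\theta')^LN$. Order the sites of each configuration. For fixed sizes and labels of $x,y$ and a fixed partition of their positions, the product in $N$ is a submatrix of a tensor product of kernels from Lemma~\ref{lem:kernel}. Thus $N$ is bounded. It follows that $M_\infty$ is bounded and that $\|M_\infty-M_\T\|\to0$ as $L\to\infty$.

It remains to bound $M_\infty$ from below. Write $\|p\|_\delta=\omega_\delta(p^*p)^{1/2}$. Let $f$ be finitely supported, and let $f_k$ be its restriction to the configurations with $k$ sites. Put $p_k=\sum_{|x|\le k}f(x)\wick{P_x}_{c_\infty}$.

Condition on the set $Z$ of replaced sites, so that the state is $\tr_Z\otimes\,\omega|_{Z^c}$. Expand $p_k=\sum_xP_x\otimes a_x$, where $x$ is supported in $Z$ and $a_x\in\cA(Z^c)$. The conditional value of $p_k^*p_k$ is $\sum_x\omega(a_x^*a_x)$. If $|x|=k$, then $a_x$ is the scalar $f(x)$, and such an $x$ is supported in $Z$ with probability $\delta^k$. Therefore
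\[
\delta^{k/2}\|f_k\|\le\|p_k\|_\delta\le\|p_D\|_\delta+\|M_\infty\|^{1/2}\sum_{j>k}\|f_j\| .
\]
Downward induction on $k$ gives $\|f\|^2\le C''\|p_D\|_\delta^2=C''\langle f,M_\infty f\rangle$.
\end{proof}

From now on $L$ is fixed so that Lemma~\ref{lem:tree} holds.

\section{Single clusters and the non-backtracking operator}\label{sec:cluster}

Fix $r$. Let $K_\T$ and $K_G$ be the restrictions of $M_\T$ and $M_G$ to the rows and columns in $\cC_r$. Let $\Pi$ be the orthogonal projection of $\ell^2(\cC_r(G))$ onto the span of the $\nu_\tau$, that is, onto the functions that depend only on the shape.

\begin{lemma}\label{lem:cluster}
For each $r$ there are $g,\eta$ such that, on every $(g,\eta)$-graph, $K_G$ commutes with $\Pi$ and $K_G\succeq b$ on $\ker\Pi$.
\end{lemma}
\begin{proof}
Let $Y$ be an automorphism-invariant matrix on $\cC_r(\T)$. We say that it has \emph{range} $R$ if $Y(x,y)=0$ whenever the hulls of $x$ and $y$ are at distance greater than $R$. When $g>3r$, functions on $\cC_r(G)$ correspond to deck-invariant functions on $\cC_r(\T)$. A matrix of finite range acts on these functions, and so defines a matrix $Y^G$ on $\cC_r(G)$.

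The map $Y\mapsto Y^G$ preserves products. It preserves adjoints because the deck group acts freely on clusters. Both $Y^G$ and its adjoint preserve the functions of the shape, so $Y^G$ commutes with $\Pi$. By Lemma~\ref{lem:local}, $K_\T$ has range $L'$, and $K_G=(K_\T)^G$ when $g$ is large in terms of $r$ and $L'$.

We claim that every invariant $Y$ of range $R$ satisfies
\begin{equation}\label{eq:haagerup}
\|Y^G|_{\ker\Pi}\|\le C(R+1)^2\Big(\frac\rho{\sqrt{d-1}}\Big)^R\|Y\|,
\end{equation}
where $C$ depends only on $d,q,D,r$. Write $Y=\sum_OY_O\mathbf 1_O$, where $O$ runs over the orbits of pairs of clusters. Boundedly many orbits have intersecting hulls. Their indicator matrices have bounded row and column sums, and $|Y_O|\le\|Y\|$, so they contribute $O(\|Y\|)$.

Suppose now that the hulls of $x$ and $y$ are joined by a geodesic $e_1,\dots,e_s$ with $s\ge1$. Automorphisms of the two half-trees at its ends can be chosen independently. Hence the orbit $O$ of $(x,y)$ is determined by $s$, the orbit of $(x,e_1)$ and the orbit of $(y,\bar e_s)$. In particular, there are boundedly many orbits for each $s$.

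Let $U(x',e)$ indicate that $(x',e)$ lies in the orbit of $(x,e_1)$, and let $U'(y',e)$ indicate that $(y',\bar e)$ lies in the orbit of $(y,\bar e_s)$. These matrices have bounded row and column sums, and
\[
\mathbf 1_O=UB^{s-1}(U')^* .
\]
This identity descends to $G$. There, $U'$ maps constants to functions of the shape, so $(U')^*$ maps $\ker\Pi$ into $\mathbf 1^\perp$. Lemma~\ref{lem:nb} now gives $\|\mathbf 1_O^G|_{\ker\Pi}\|=O(s\rho^s)$.

On the other hand, there are $(d-1)^{s-1}$ non-backtracking continuations of $e_1$, and each leads to a different $y'$ with $(x,y')\in O$. The $\ell^2$ norm of a row of $Y$ is at most $\|Y\|$, so $|Y_O|\le(d-1)^{-(s-1)/2}\|Y\|$. Summing over the orbits proves \eqref{eq:haagerup}.

Apply \eqref{eq:haagerup} to $Y=(\Gamma-K_\T)^k$. This matrix has range $k(L'+r)$, and its norm is at most $(\Gamma-2b)^k$ by Lemma~\ref{lem:tree}. Since $K_G$ is Hermitian, taking $k$-th roots and letting $k\to\infty$ yields
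\[
\|(\Gamma-K_G)|_{\ker\Pi}\|\le(\Gamma-2b)\Big(\frac\rho{\sqrt{d-1}}\Big)^{L'+r}.
\]
The right side is at most $\Gamma-b$ when $\eta$ is small.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:many}

Let $m$ be a large integer, to be chosen in terms of $b,\Gamma,D$ only. Set $r_0=1$, $r_{i+1}=2r_i+2L'$ and $r=r_m$. Take $g>3r$ and $\eta$ such that Lemma~\ref{lem:cluster} holds for each of $r_0,\dots,r_m$. We may assume $\|f\|=1$.

\subsection{Choice of a scale}

Call a configuration \emph{$i$-separated} if no two of its sites have distance in $(r_i,r_{i+1}]$. A configuration in $\cX(G)$ fails this condition for at most $D^2$ indices. Hence there is $i<m$ such that the restriction $f'$ of $f$ to the $i$-separated configurations satisfies
\begin{equation}\label{eq:scale}
\|f-f'\|^2\le D^2/m .
\end{equation}
Fix this $i$, and let $K$ and $\Pi$ be the operators of Lemma~\ref{lem:cluster} at scale $r_i$. Since $r_{i+1}\ge2r_i$, being at distance at most $r_i$ is an equivalence relation on the sites of a separated configuration. Its classes are clusters in $\cC_{r_i}$, at mutual distances greater than $r_{i+1}$.

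\subsection{Factorization over clusters}

Let $x$ and $y$ be separated, with clusters $x_1,\dots,x_j$ and $y_1,\dots,y_k$. A block that contributes to the diagram formula for $M_G(x,y)$ has diameter at most $L'$. It therefore meets exactly one cluster of $x$ and exactly one cluster of $y$. Two clusters on one side cannot both be within distance $L'$ of one cluster on the other side, since $r_i+2L'\le r_{i+1}$. Each contributing partition thus determines a bijection between the clusters. It follows that $M_G(x,y)=0$ if $j\ne k$, and that
\begin{equation}\label{eq:permanent}
M_G(x,y)=\sum_{\pi\in\mathfrak S_j}\prod_{a=1}^jK(x_a,y_{\pi(a)})\qquad\text{if }j=k.
\end{equation}

For $0\le j\le D$, define a symmetric function $F_j$ on $\cC_{r_i}^j$. Set $F_j(x_1,\dots,x_j)=f'(x_1\cup\dots\cup x_j)/\sqrt{j!}$ if the clusters have mutual distances greater than $r_{i+1}$ and at most $D$ sites in total, and set $F_j=0$ otherwise. By \eqref{eq:permanent},
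\[
\|f'\|^2=\sum_j\|F_j\|^2,\qquad\langle f',M_Gf'\rangle=\sum_j\langle F_j,K^{\otimes j}F_j\rangle .
\]
The operator $K^{\otimes j}$ commutes with the projection $Q_j=(1-\Pi)^{\otimes j}$. By Lemma~\ref{lem:cluster}, it is at least $b^D$ on the range of $Q_j$, and its norm is at most $\Gamma^D$. Let $\Pi_1$ denote $\Pi$ acting on the first factor. By symmetry, $\|(1-Q_j)F_j\|^2\le j\|\Pi_1F_j\|^2$. Therefore
\begin{equation}\label{eq:lower}
\langle f',M_Gf'\rangle\ge b^D\|f'\|^2-2\Gamma^D\sum_{j\ge1}j\|\Pi_1F_j\|^2 .
\end{equation}

\subsection{The averaged modes}

Define $A'_\tau$ like $A_\tau$, but with the sum restricted to $\dist(x,y)>r_{i+1}$. A separated configuration with $j-1$ clusters has $(j-1)!$ orderings, so
\[
\sum_{j\ge1}j\|\Pi_1F_j\|^2=\sum_{\tau\in\Sigma_{r_i}}\|A'_\tau f'\|^2 .
\]
The matrix $A_\tau-A_\tau'$ has boundedly many nonzero entries in each row and column. By \eqref{eq:nu}, its norm is $O(n^{-1/2})$. Using \eqref{eq:bessel} and \eqref{eq:scale}, we get
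\[
\sum_{\tau\in\Sigma_{r_i}}\|A'_\tau f'\|^2\le3\sum_{\tau\in\Sigma_r}\|A_\tau f\|^2+\frac{3\cdot2^DD^2}m+\frac{C}n,
\]
where $C$ depends on $m$ but not on $G$. Also, \eqref{eq:scale} gives
\[
\|f'\|^2\ge1-D^2/m,\qquad|\langle f,M_Gf\rangle-\langle f',M_Gf'\rangle|\le2\Gamma D/\sqrt m .
\]
Substitute these bounds in \eqref{eq:lower}. Choosing first $m$ and then $g$ large proves the proposition with $b_0=b^D/2$ and $C_0=6\Gamma^D$. \qed

\appendix

\section{Miscellaneous computations}\label{app:misc}

\subsection{Proof of Lemma \ref{lem:nb}}

Let $f$ be an adjacency eigenvector with eigenvalue $\mu$. Define $f_-(e)$ and $f_+(e)$ as the values of $f$ at the tail and at the head of $e$. Then
\[
Bf_-=(d-1)f_+,\qquad Bf_+=\mu f_+-f_- .
\]
As $f$ runs over an orthonormal eigenbasis, the spaces spanned by $f_-$ and $f_+$ are invariant and mutually orthogonal. On the orthogonal complement of their sum, $B$ acts as minus the edge reversal, which is an isometry of that complement.

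The constant eigenvector gives the constants. On each of the other spaces, the eigenvalues of $B$ solve $z^2-\mu z+d-1=0$, so they have modulus at most $\rho$. In a suitable orthonormal basis, this $2\times2$ block is triangular, with off-diagonal entry of modulus at most $\|B\|=d-1$. Its $s$-th power has norm at most $\rho^s+s(d-1)\rho^{s-1}$. \qed

\subsection{Proof of Lemma \ref{lem:fcs}}

For an operator $a$ at a vertex and operators $b_1,\dots,b_d$ in the $d$ branches at that vertex, set
\[
\mathsf T_a([b_1],\dots,[b_d])=\omega(ab_1\cdots b_d).
\]
This is a well-defined multilinear form on $W^d$. It satisfies
\begin{equation}\label{eq:tensor}
\mathsf T_1(w,\iota,\dots,\iota)=(w,\iota),\qquad\mathsf T_1(w,w',\iota,\dots,\iota)=(\Lambda w,w').
\end{equation}
The inverse of the form on $W$ is a tensor $\iota\otimes\iota+\Theta$ with $\Theta\in W_0\otimes W_0$. This is the splitting used in loop expansions \cite{CC}.

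Cutting one edge at a time shows that $\omega(\prod_{v\in U}a_v)$, for a finite subtree $U$, is a contraction of the forms $\mathsf T_{a_v}$. Each edge of $U$ carries $\iota\otimes\iota+\Theta$, and each edge leaving $U$ carries $\iota$. Deleting an edge replaces its tensor by $\iota\otimes\iota$. Hence the same formula holds for $\omega^{(t)}$, with $\Theta$ replaced by $(1-t)\Theta$.

Place operators of norm at most one at $k$ distinct marked sites, and expand the contraction according to the set of edges that carry $(1-t)\Theta$. Each term factorizes over the components of this set. An isolated unmarked vertex contributes $1$. By \eqref{eq:tensor}, a component with an unmarked leaf contributes $0$. Every other component is the hull of its marked sites.

The moments of $\omega^{(t)}$ therefore have the form required in Lemma~\ref{lem:mayer}. Here $S(J)$ is the hull of the sites in $J$, and $w(J)$ is the contraction over this hull with $(1-t)\Theta$ on every edge. The hull has at most $2k$ marked or branching vertices, joined by at most $2k$ paths. By \eqref{eq:tensor}, a path with $s$ edges contributes $(1-t)^s(\Lambda^{s-1}\otimes1)\Theta$. Fix
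\[
(1-t)\lambda(\omega)<\theta<(d-1)^{-1/2}.
\]
Then $|w(J)|\le C_k\theta^{\ell(S(J))}$. In every nonzero term of \eqref{eq:mayer}, the union of the hulls is connected, so it contains the hull of all $k$ sites. This gives Assumption~\ref{ass:decay}. \qed

\section{Proof of Theorems \ref{thm:energy} and \ref{thm:gaps}}\label{app:gaps}

\subsection{Proof of Theorem \ref{thm:energy}}

By monotonicity we may assume $D>d$. The first statement follows from acceptance with $R=d$.

A random $d$-regular graph has girth greater than $g$ with probability bounded away from zero \cite{Wormald}. Its nontrivial eigenvalues have modulus at most $2\sqrt{d-1}+\eta$ with probability $1-o(1)$ \cite{Friedman}. Hence $e_D(G)\le\omega(h)+\eps/2$ with probability bounded away from zero.

Extend $H_G$ to multigraphs by omitting the terms at vertices incident to a loop or a multiple edge. The set of pseudo-states does not depend on the edges, and $|\varphi(h_v)|\le\|h\|$. A switching therefore changes $ne_D(G)$ by at most $8\|h\|$. In the configuration model, a function that changes by at most $C$ under switchings deviates from its mean by $u$ or more with probability at most $2\exp(-u^2/(dnC^2))$ \cite[Theorem 2.19]{Wormald}. This model is simple with probability bounded away from zero, so the second statement follows. \qed

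\subsection{The coloring Hamiltonian}

For a finite subtree $U$, let $\psi_U$ be the normalized uniform superposition of its proper colorings. Define $\omega(a)=\langle\psi_U,a\psi_U\rangle$, where $U$ contains the support of $a$ and all its neighbors. Adding a leaf to such a $U$ multiplies both the unnormalized matrix element and the number of colorings by $q-1$. Thus $\omega$ is a well-defined invariant state. Since $\Psi_v\psi_U=\psi_U$ at interior vertices, $\omega(h)=0$.

The sum defining $\omega(ab)$ factorizes across an edge once the two colors of one endpoint, in the bra and in the ket, are fixed. Hence $\omega$ is finitely correlated. Let $\chi$ be the random proper coloring of $\T$ generated uniformly outward from a root. For distant $a$ and $b$,
\[
\omega(ab)=\E[\hat a(\chi)\hat b(\chi)],\qquad\hat a(\chi)=\sum_{\chi'\text{ proper}}\langle\chi|a|\chi'\rangle,
\]
where $\hat a$ depends only on the colors on and next to the support of $a$. Along a path, $\chi$ is a Markov chain whose nontrivial eigenvalues equal $-1/(q-1)$. Therefore $\lambda(\omega)\le1/(q-1)$. Theorem~\ref{thm:energy} gives $e_D(G)\le o(1)$, and $e_D(G)\ge0$ because $D>d$.

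For the true energy, $h_v$ dominates the projection onto the colorings in which $v$ shares its color with a neighbor. It suffices to show that every coloring has linearly many monochromatic edges. In the configuration model, the expected number of colorings with empirical edge law $\mu$ and vertex law $\mu_1$ is at most
\[
n^{O(1)}\exp\Big(n\Big[H(\mu_1)-\frac d2\,\mathrm{KL}(\mu\,\|\,\mu_1\otimes\mu_1)\Big]\Big).
\]
The product law gives the diagonal mass at least $1/q$. If $\mu$ gives it a small enough mass, the divergence is at least $1/q$, because $-\ln(1-1/q)>1/q$. The bracket is then at most $\ln q-d/(2q)<0$. A union bound over the $n^{O(1)}$ laws proves Theorem~\ref{thm:gaps}(1). \qed

\subsection{Quantum Max-Cut}

Let $G$ be a random $10$-regular graph with adjacency matrix $A$. Replace each vertex by $s$ qubits and each edge by a complete bipartite graph. We normalize all values by the number $5ns^2$ of edges of the resulting graph.

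\paragraph{The relaxation} We use an equitable labeling, as in \cite{BBKMW}. Generate signs $\chi_v=\pm1$ on $\T$ uniformly outward from a root, subject to each vertex having exactly two neighbors of its own sign. Then $\sum_{u\sim v}\chi_u=-6\chi_v$ and $\E\chi_u\chi_v=-3/5$ on edges. Put all $s$ qubits at $v$ in the eigenstate of $Z$ with eigenvalue $\chi_v$. This defines an invariant state $\omega$ with $q=2^s$.

The two sides of an oriented edge are independent given the signs $\chi_-,\chi_+$ of its tail and head. Hence $\omega$ is finitely correlated, and $\Lambda$ is a subquotient of the operator
\[
1\mapsto1,\qquad\chi_+\mapsto\chi_-,\qquad\chi_-\mapsto\frac{-6\chi_--\chi_+}9,\qquad\chi_-\chi_+\mapsto\frac{-6-\chi_-\chi_+}9 .
\]
Its eigenvalues are $1,-1/3,-1/3,-1/9$, so $9\lambda(\omega)^2\le1$. A level-$D$ pseudo-state on the blocks restricts to a level-$D$ pseudo-state on the qubits. By Theorem~\ref{thm:energy}, applied to minus the Hamiltonian, the relaxation has value at least $\frac14(1+\frac35)-o(1)$ with probability $1-o(1)$.

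\paragraph{The true value} Let $\beta$ be the largest average of $-x_u\cdot x_v$ over the edges of $G$, for unit vectors $x_v\in\mathbb R^3$. By Lieb's inequality \cite{Lieb}, the ground energy of a Heisenberg Hamiltonian with spins $j_v$ is at least that of classical vectors of lengths $j_v+1$. Each block decomposes into spins $j_v\le s/2$, and the classical energy is affine in each vector. The true value is therefore at most
\begin{equation}\label{eq:lieb}
\tfrac14\big(1+(1+2/s)^2\beta\big).
\end{equation}

We use the following theorem of Backhausz and Szegedy \cite{BS}. For each $\eps>0$ there is $\delta>0$ such that, for large $n$ and with probability at least $1-\eps$, every $f\perp\mathbf 1$ with $\|f\|^2=n$ and $\|(A-\mu)f\|\le\delta\|f\|$ for some real $\mu$ has an empirical law within L\'evy--Prokhorov distance $\eps$ of a centered Gaussian of variance in $[0,1]$. The centered laws of variance one on $[-2,2]$ form a compact set that contains no such Gaussian. Fix $\eps<1/2$ smaller than the distance between these two sets, and fix the corresponding $\delta$.

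Let $\gamma>0$ be a small absolute constant, and suppose that $\beta>3/5-\gamma$. By \cite{Friedman}, we may assume $0\preceq A+6+\gamma\preceq17$. The three coordinates $f_i$ of an optimal assignment satisfy
\[
\sum_{i=1}^3\langle f_i,(A+6+\gamma)f_i\rangle\le11\gamma n .
\]
One of them has $\|f_i\|^2\ge n/3$ and $\|(A+6)f_i\|=O(\sqrt{\gamma n})$. Since $(A+6)\mathbf 1=16\cdot\mathbf 1$, its mean is $O(\sqrt\gamma)$. After centering and rescaling, we get $f\perp\mathbf 1$ with $\|f\|^2=n$, $\|f\|_\infty\le2$ and $\|(A+6)f\|\le\delta\|f\|$, provided that $\gamma$ is small. The theorem excludes such a vector.

Hence $\beta\le3/5-\gamma$ with probability at least $1/2$ for large $n$. Choose $s$, depending only on $\gamma$, so that \eqref{eq:lieb} is at most $2/5-\gamma/8$. This proves Theorem~\ref{thm:gaps}(2) with $\Delta=10s$ and $\alpha=1-\gamma/4$. \qed

\end{document}
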